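# A short proof of BV exponential stability for conservation laws with dissipative boundary feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coron, Ervedoza, Ghoshal, Glass and Perrollaz proved by front tracking that a dissipative boundary feedback exponentially stabilizes small BV entropy solutions of $2\times2$ conservation laws with positive speeds. We give a short proof based on an explicit random choice recurrence. One inequality for one functional gives global existence of the approximations, their exponential decay, and compactness of their boundary values. The only result on conservation laws that we quote is Lax's solution of the Riemann problem. The same proof covers $n\times n$ systems, linearly degenerate fields and nonlinear Lipschitz feedbacks.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be an open neighbourhood of $0$ and let $f:\Omega\to\mathbb R^n$ be smooth. We consider
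$$
u_t+f(u)_x=0\quad(t>0,\ 0<x<L),\qquad u(t,0+)=G(u(t,L-)),\qquad u(0,\cdot)=\bar u. \tag{1}
$$
Write $\|v\|_{BV}=\mathrm{TV}(v)+\|v\|_{L^1(0,L)}$. A *convex entropy pair* consists of $C^1$ functions $\eta,q:\Omega\to\mathbb R$ with $\eta$ convex and $Dq=D\eta\,Df$. An *entropy solution* of (1) is a function
$$u\in L^\infty(0,\infty;BV(0,L))\cap \mathrm{Lip}([0,\infty);L^1(0,L))$$
that takes the initial datum, satisfies the boundary condition for almost every $t$, and satisfies $\eta(u)_t+q(u)_x\le0$ in distributions for every convex entropy pair. The components of $\pm(u,f(u))$ are such pairs, so $u$ is a weak solution.

We make two assumptions.

**(H1)** Near $0$, the matrix $Df$ has eigenvalues $0<\lambda_1<\dots<\lambda_n$, with right eigenvectors $r_1,\dots,r_n$. Each field is genuinely nonlinear ($D\lambda_i\cdot r_i\ne0$) or linearly degenerate ($D\lambda_i\cdot r_i\equiv0$).

**(H2)** We have $G(0)=0$. For some $\rho\in(0,1)$ and some scaling of the vectors $r_i(0)$,
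$$|G(a)-G(b)|\le\rho|a-b|\ \text{ for $a,b$ near }0,\qquad\text{where }\ \Big|\sum_i a_i\,r_i(0)\Big|:=\sum_i|a_i|.$$

**Theorem 1.** *Assume (H1) and (H2), and let $0<\nu<\lambda_1(0)L^{-1}\log(1/\rho)$. There are $C,\varepsilon_0>0$ such that, whenever $\|\bar u\|_{BV}\le\varepsilon_0$, problem (1) has an entropy solution satisfying*
$$\|u(t)\|_{BV}\le Ce^{-\nu t}\|\bar u\|_{BV}\qquad\text{for all }t\ge0.$$

### Previous results

Coron, Ervedoza, Ghoshal, Glass and Perrollaz [6, Theorem 1.2] proved this conclusion, for some $\nu>0$, when $n=2$, both fields are genuinely nonlinear, and $G(u)=Ku$ with
$$\inf_{p>0}\ \max\big\{|k_{11}|+p|k_{21}|,\ \ p^{-1}|k_{12}|+|k_{22}|\big\}<1.$$
Here $k_{ij}=\ell_i(0)\cdot Kr_j(0)$, and $(\ell_i)$ is the basis dual to $(r_i)$. The maximum is the $\ell^1$ operator norm of $K$ in the basis $r_1(0),\,p^{-1}r_2(0)$. Their condition is therefore exactly (H2), and **Theorem 1 contains their theorem in full**. As in [6], uniqueness is not asserted.

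To my knowledge, the front-tracking proof in [6] is the only previous proof. Its method was extended to the $p$-system on a network in [4]. For scalar laws coupled only through the boundary, semi-global and global results are proved in [7] and [1]. Those results require a diagonal flux.

### What is new

The main contribution is the proof. We use Glimm's scheme with one extra cell that carries the feedback, and we rely on two observations.

* When the sampling point is smaller than all wave speeds, a step of the scheme is an exact shift. These steps have positive frequency and suffice for the decay. No wave has to be followed in time.
* The loss of the functional at the boundary bounds the variation in time of the last cell. The conservation law then identifies both boundary traces of the limit.

The proof in [6] uses five pairs of Glimm-type functionals, and ours uses one. The table compares the steps, with section numbers from the arXiv version of [6].

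| Task | In [6] | Here |
|---|---|---|
| Global approximations | Front tracking, and a proof that interactions do not accumulate (§3.1, §3.4) | The recurrence (5) |
| Decay | Three cases and a boundary interaction lemma (§3.2, §3.3) | Inequality (9) |
| Entropy condition | A bound on rarefaction fronts (§3.5), then an appeal to [2, §7.4] | A variance bound and summation by parts |
| Boundary condition | A second BV estimate, with $x$ as time (§3.6) | The last term of (9), and a test function |

The greater generality of Theorem 1 appears to be new and needs no extra argument.

The tools are classical. The scheme, the interaction potential, the interaction estimate and the variance argument are Glimm's [8]. See [3] for the one-sided form of the scheme, [12] for its use with local boundary conditions, and [9, 11] for the treatment of entropy. Exponential weights come from work on smooth solutions such as [5], and the idea of putting them in a Glimm functional is from [6]. We prove everything we need except Lax's construction, Helly's theorem and the strong law of large numbers.

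## 2. The Riemann problem

Rescale $x$ and $t$ so that $L=1$ and $\lambda_n(0)<1$. This preserves the condition on $\nu$. Choose constants
$$0<c<\lambda_1(0),\qquad \rho<\kappa<\mu<1,\qquad\text{with}\quad c\,\frac\kappa\mu\log\frac1\mu\ge\nu .$$
For each genuinely nonlinear field, normalize $r_i$ so that $D\lambda_i\cdot r_i$ is a positive constant, changing $r_i(0)$ at most by a sign. After a linear change of the unknown, $(r_i(0))$ is the standard basis and $|\cdot|$ is the $\ell^1$ norm.

**Lax's construction** ([10]; see [2, Chapter 5]). There are $C^2$ maps $\Psi_i(s,a)$, defined near $(0,0)$, with $\Psi_i(0,a)=a$ and $\partial_s\Psi_i(0,a)=r_i(a)$. The left state $a$ is joined to the right state $\Psi_i(s,a)$ by:

* a centred rarefaction, if the field is genuinely nonlinear and $s\ge0$;
* a shock, if the field is genuinely nonlinear and $s<0$; its speed is a $C^1$ increasing function of $s$, equal to $\lambda_i(a)$ at $s=0$;
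* a contact discontinuity of speed $\lambda_i(a)$, if the field is linearly degenerate.

In the first and third cases, $\Psi_i(s,\cdot)$ is the flow of $r_i$. For small $a,b$ there is a unique small vector $\sigma=\sigma(a,b)\in\mathbb R^n$ with
$$b=\Psi(\sigma,a):=\Psi_n\big(\sigma_n,\dots\Psi_1(\sigma_1,a)\dots\big),$$
and it is a $C^2$ function of $(a,b)$. The $i$-th wave has speed close to $\lambda_i(0)$. Juxtaposing the $n$ waves gives the solution $R(a,b;x/t)$ of the Riemann problem, which we take right-continuous in $x/t$.

Since $\sigma(a,a)=0$ and $\partial_b\sigma(0,0)=\mathrm{Id}$, the ratio $|\sigma(a,b)|/|b-a|$ tends to $1$ as $a,b\to0$. We can therefore fix a small closed ball $B$ centred at $0$ on which $f$ is injective and (H2) holds, and such that for $a,b\in B$ all wave speeds lie in $(c,1)$ and
$$
\tfrac12|b-a|\le|\sigma(a,b)|\le2|b-a|,\qquad |\sigma(G(a),G(b))|\le\kappa\,|\sigma(a,b)|. \tag{2}
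$$
Note that $G(B)\subset B$.

For $\alpha\in\mathbb R^n$, let $\alpha^\pm$ be its componentwise positive and negative parts. Glimm's amount of interaction is
$$\Delta(\alpha,\beta)=\sum_{i>k}|\alpha_i||\beta_k|+\sum_i\big(|\alpha_i||\beta_i|-\alpha_i^+\beta_i^+\big).$$
It is a bilinear form in $(\alpha^+,\alpha^-)$ and $(\beta^+,\beta^-)$ with coefficients $0$ or $1$. Hence it is subadditive in each argument, and $0\le\Delta(\alpha,\beta)\le|\alpha||\beta|$.

The next lemma is classical. We include its proof for completeness.

**Lemma 2.** *If $B$ is small enough, there is $A>0$ such that the following hold for all $a,v,b\in B$, with $\alpha=\sigma(a,v)$ and $\beta=\sigma(v,b)$.*

(a) $|\sigma(a,b)-\alpha-\beta|\le A\,\Delta(\alpha,\beta)$.

(b) *If $v$ is a value of $R(a,b;\cdot)$, then $\Delta(\alpha,\beta)=0$ and $\sigma(a,b)^\pm=\alpha^\pm+\beta^\pm$. In particular, $|\sigma(a,b)|=|\alpha|+|\beta|$.*

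(c) *For every convex entropy pair,* $\displaystyle\int_0^1\eta(R(a,b;\xi))\,d\xi\le\eta(b)-q(b)+q(a)$.

*Proof.* (a) The function $E(\alpha,\beta)=\sigma\big(a,\Psi(\beta,\Psi(\alpha,a))\big)-\alpha-\beta$ has bounded second derivatives near $0$, uniformly in $a$. For $0\le i\le n$ and $1\le k\le n+1$, put
$$E_{i,k}=E\big((\alpha_1,\dots,\alpha_i,0,\dots,0),\,(0,\dots,0,\beta_k,\dots,\beta_n)\big).$$
If $i<k$, the waves are already in order, so $E_{i,k}=0$. By the flow property, also $E_{i,i}=0$ if $\alpha_i,\beta_i\ge0$. Telescoping gives
$$E(\alpha,\beta)=E_{n,1}=\sum_{i,k=1}^n\big(E_{i,k}-E_{i-1,k}-E_{i,k+1}+E_{i-1,k+1}\big).$$
The $(i,k)$ term is a mixed second difference, so it is $O(|\alpha_i||\beta_k|)$. It vanishes if $i<k$, or if $i=k$ and $\alpha_i,\beta_i\ge0$. The remaining products add up to $\Delta(\alpha,\beta)$.

(b) Let $\sigma=\sigma(a,b)$. The state $v$ is one of the constant states of the solution or lies inside a rarefaction. So for some $i$,
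$$\alpha=(\sigma_1,\dots,\sigma_{i-1},s,0,\dots,0),\qquad\beta=(0,\dots,0,\sigma_i-s,\sigma_{i+1},\dots,\sigma_n),$$
where $s\in\{0,\sigma_i\}$ or $0<s<\sigma_i$. Both claims follow.

(c) Write $R=R(a,b;\xi)$ and $H(\xi)=q(R)-\xi\,\eta(R)+\int_0^\xi\eta(R)$. The claim is $H(1)\le H(0)$. Where $R$ is smooth, $(Df(R)-\xi)R'=0$, and so $H'=0$. At a discontinuity from $z$ to $y=\Psi_i(s,z)$, with speed $\Lambda(s)$, the function $H$ jumps by
$$P(s)=q(y)-q(z)-\Lambda(s)\big(\eta(y)-\eta(z)\big).$$
Differentiating the Rankine–Hugoniot relation in $s$ gives $(Df(y)-\Lambda)y'=\Lambda'\,(y-z)$. Hence
$$P'(s)=\Lambda'(s)\,\big[\eta(z)-\eta(y)-D\eta(y)(z-y)\big].$$
The bracket is nonnegative by convexity, and $P(0)=0$. Thus $P\le0$ at a shock, where $s<0$ and $\Lambda'\ge0$. At a contact, $\Lambda'=0$ and $P=0$. ∎

## 3. The scheme and the key inequality

Let $h=1/N$. A *configuration* is a list $(u_0,\dots,u_N)\in B^{N+1}$ with $u_0=G(u_N)$. From now on the subscripts $j,l$ label cells. For $1\le j\le N$, put $\sigma_j=\sigma(u_{j-1},u_j)\in\mathbb R^n$ and $w_j=\mu^{(j-1)h}\in[\mu,1]$. Define
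$$
S=\sum_{j=1}^N|\sigma_j|,\qquad V=\sum_{j=1}^N w_j|\sigma_j|,\qquad Q=\sum_{j<l}\Delta(\sigma_j,\sigma_l),\qquad F=V+2AQ .
$$
By (2), $\max_j|u_j|\le|u_0|+2S\le\rho\max_j|u_j|+2S$, so
$$\max_j|u_j|\le \frac{2S}{1-\rho}. \tag{3}$$

Fix $\delta>0$, independent of $N$, such that $4A\delta\le\mu-\kappa$ and such that $R(a,b;\cdot)$ takes values in $B$ whenever $|a|,|b|\le2\delta/(1-\rho)$. Then
$$
\mu S\le V\le F\quad\text{always},\qquad\quad F\le\frac\mu\kappa V\le\frac\mu\kappa S\quad\text{if }S\le\delta. \tag{4}
$$
Indeed, $S\le\delta$ gives $2AQ\le2AS^2\le(\mu-\kappa)S\le(\mu-\kappa)V/\kappa$.

Given a configuration with $S\le\delta$ and a number $\theta\in[0,1]$, one step of the scheme is
$$
u_j'=R(u_{j-1},u_j;\theta)\quad(1\le j\le N),\qquad u_0'=G(u_N'). \tag{5}
$$
By (3) and the choice of $\delta$, this is again a configuration. Primes denote the quantities attached to it.

**Proposition 3.** *If $S\le\delta$, then*
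$$F'\le F-\frac{\mu-\kappa}4\,|u_N'-u_N|.$$
*If also $\theta\le c$, then $F'\le(1-\omega_h)F$, where $\omega_h=\frac\kappa\mu(1-\mu^h)$.*

*Proof.* Put
$$\alpha_j=\sigma(u_{j-1},u_j')\quad(1\le j\le N),\qquad\beta_j=\sigma(u_j',u_j)\quad(0\le j\le N).$$
By Lemma 2(b), $\sigma_j$ splits into a part $\alpha_j$ that stays and a part $\beta_j$ that moves one cell to the right. The wave $\beta_N$ leaves the interval and $\beta_0$ enters it. By (2),
$$|\beta_0|\le\kappa|\beta_N|.$$
Lemma 2(a), applied to the states $u_{j-1}',u_{j-1},u_j'$, gives
$$
\sigma_j'=\beta_{j-1}+\alpha_j+e_j,\qquad e:=\sum_{j=1}^N|e_j|\le AI,\qquad I:=\sum_{j=1}^N\Delta(\beta_{j-1},\alpha_j). \tag{6}
$$

*Estimate of $V'$.* Since $w_1=1$, $w_{j+1}=\mu^hw_j$ and $\mu^hw_N=\mu$,
$$
\begin{aligned}
V'&\le\sum_{j=1}^Nw_j\big(|\alpha_j|+\mu^h|\beta_j|\big)+|\beta_0|-\mu|\beta_N|+AI\\
&\le V-(1-\mu^h)\sum_{j=1}^Nw_j|\beta_j|-(\mu-\kappa)|\beta_N|+AI .
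\end{aligned} \tag{7}
$$

*Estimate of $Q'$.* For any list of vectors $(\gamma_j)$, call $\sum_{j<l}\Delta(\gamma_j,\gamma_l)$ its potential and $\sum_j|\gamma_j|$ its size. We pass from $(\sigma_j)$ to $(\sigma_j')$ in four moves.

1. Split the list into $(\alpha_1,\beta_1,\dots,\alpha_N,\beta_N)$. By Lemma 2(b) and bilinearity, the potential is still $Q$ and the size is still $S$.
2. Delete $\beta_N$ and put $\beta_0$ in front. The potential grows by at most $S|\beta_0|\le S|\beta_N|$. The size is at most $S$, so $I\le S^2$.
3. Replace each adjacent pair $\beta_{j-1},\alpha_j$ by its sum. By subadditivity, the potential drops by at least $I$. The size is still at most $S$.
4. Add the errors $e_j$. The potential grows by at most $Se+e^2$. Since $AS\le\frac14$, we have $e\le AS^2\le S$, and so $Se+e^2\le2ASI\le I/2$.

Therefore
$$Q'\le Q+S|\beta_N|-I/2. \tag{8}$$

*Conclusion.* Add $2A$ times (8) to (7). The terms in $I$ cancel, and $2AS\le(\mu-\kappa)/2$. This gives
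$$
\boxed{\,F'\le F-(1-\mu^h)\sum_{j=1}^Nw_j|\beta_j|-\frac{\mu-\kappa}2\,|\beta_N|\,.} \tag{9}
$$
The first claim follows because $|\beta_N|\ge\frac12|u_N'-u_N|$. If $\theta\le c$, then $u_j'=u_{j-1}$ and $\beta_j=\sigma_j$ for $1\le j\le N$. The sum in (9) then equals $V$, which is at least $\frac\kappa\mu F$ by (4). ∎

## 4. Proof of Theorem 1

Let $\varepsilon_0$ be the smaller of $\kappa\delta/6$ and the radius of $B$. Assume $\varepsilon:=\|\bar u\|_{BV}\le\varepsilon_0$, and note that $\|\bar u\|_\infty\le\varepsilon$. The mesh $h$ runs through $2^{-1},2^{-2},\dots$. Constants $C$ do not depend on $h$, $t$, $\bar u$ or the sampling sequence.

### Step 1. Uniform bounds

Start from $u_j^0=\bar u(jh-)$ for $1\le j\le N$ and $u_0^0=G(u_N^0)$. Given $\theta_0,\theta_1,\ldots\in[0,1]$, obtain $(u_j^{m+1})_j$ from $(u_j^m)_j$ by (5) with $\theta=\theta_m$.

We have $\sum_j|u_j^0-u_{j-1}^0|\le3\varepsilon$, so $S^0\le6\varepsilon\le\kappa\delta$. By (4), $F^0\le6\mu\varepsilon/\kappa\le\mu\delta$. Whenever $F^m\le\mu\delta$, (4) gives $S^m\le\delta$, and Proposition 3 gives $F^{m+1}\le F^m$. By induction, the scheme is defined for all $m$, with $S^m\le\delta$.

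Let $k_m$ be the number of terms among $\theta_0,\dots,\theta_{m-1}$ that are at most $c$. Set
$$u^h(t,x)=u_j^m,\qquad g^h(t)=u_N^m\qquad\text{for }m=\lfloor t/h\rfloor,\quad(j-1)h<x\le jh.$$
Proposition 3 and (2)–(4) give
$$
\|u^h(t)\|_{BV}\le C\varepsilon\exp\big(-\omega_hk_{\lfloor t/h\rfloor}\big),\qquad \mathrm{TV}_{[0,\infty)}(g^h)\le C\varepsilon. \tag{10}
$$
By Lemma 2(b) and (2),
$$|R(u_{j-1}^m,u_j^m;\xi)-u_j^m|\le2|\sigma_j^m|\qquad\text{for all }\xi. \tag{11}$$
So one step changes $u^h$ by at most $2\delta h$ in $L^1$, and
$$\|u^h(t)-u^h(s)\|_{L^1}\le2\delta\,(|t-s|+h). \tag{12}$$

### Step 2. Choice of the sampling sequence

Take the $\theta_m$ independent and uniformly distributed on $[0,1]$. By the strong law of large numbers, $k_m/m\to c$ almost surely.

A *test triple* $(\eta,q,\varphi)$ consists of a convex entropy pair and a nonnegative function $\varphi\in C_c^1((0,\infty)\times[0,1])$. Note that $\varphi$ need not vanish at $x=0$ or $x=1$. Put $\varphi_j^m=\varphi(mh,jh)$ and define the sampling errors
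$$
X_j^m=\eta(u_j^{m+1})-\int_0^1\eta\big(R(u_{j-1}^m,u_j^m;\xi)\big)\,d\xi,\qquad Y_m=h\sum_{j=1}^N\varphi_{j-1}^{m+1}X_j^m,\qquad Z_h=\sum_{m\ge0}Y_m .
$$
The variable $Y_m$ is a Borel function of $\theta_0,\dots,\theta_m$, and its integral in $\theta_m$ is zero. Hence the $Y_m$ are orthogonal. For a fixed triple, (11) gives $Y_m=O(hS^m)=O(h)$, and $Y_m$ vanishes for all but $O(1/h)$ indices. Thus $\mathbb E Z_h^2=O(h)$. Summing over the dyadic $h$ gives $\mathbb E\sum_hZ_h^2<\infty$, so $Z_h\to0$ almost surely.

For each positive integer $T$, the test triples with $\varphi=0$ for $t\ge T$ form, by restriction, a subset of the separable space $C(B)^2\times C^1([0,T]\times[0,1])$. Choose a countable dense family in each of these subsets, and let $\mathcal T$ be the union of the families. We now fix one sequence $(\theta_m)$ such that $k_m/m\to c$ and $Z_h\to0$ for every triple in $\mathcal T$.

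### Step 3. Compactness and decay

By (10), Helly's theorem and a diagonal argument, there is a subsequence along which $g^h\to g$ in $L^1_{\rm loc}([0,\infty))$ and $u^h(t)$ converges in $L^1(0,1)$ for every rational $t\ge0$. By (12), $u^h(t)$ then converges for every $t\ge0$, and the limit $u$ belongs to $\mathrm{Lip}([0,\infty);L^1)$. Both $u$ and $g$ take values in $B$. Also $u(0)=\bar u$, since $\|u^h(0)-\bar u\|_{L^1}\le h\varepsilon$.

For every $t\ge0$,
$$\omega_hk_{\lfloor t/h\rfloor}=\frac\kappa\mu\cdot\frac{1-\mu^h}h\cdot hk_{\lfloor t/h\rfloor}\ \longrightarrow\ \frac\kappa\mu\Big(\log\frac1\mu\Big)ct\ \ge\ \nu t.$$
By (10) and lower semicontinuity of the total variation, $\|u(t)\|_{BV}\le C\varepsilon e^{-\nu t}$ for all $t\ge0$.

### Step 4. The entropy inequalities

By Lemma 2(c),
$$\eta(u_j^{m+1})-\eta(u_j^m)+q(u_j^m)-q(u_{j-1}^m)\le X_j^m .$$
Multiply by $h\varphi_{j-1}^{m+1}$ and sum by parts over $m\ge0$ and $1\le j\le N$. Since $\varphi_j^0=0$, we get
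$$
\begin{aligned}
&h\sum_{m,j}\Big[\eta(u_j^m)\big(\varphi_{j-1}^{m+1}-\varphi_{j-1}^m\big)+q(u_j^m)\big(\varphi_j^{m+1}-\varphi_{j-1}^{m+1}\big)\Big]\\
&\qquad+h\sum_m\Big[q(G(u_N^m))\,\varphi_0^{m+1}-q(u_N^m)\,\varphi_N^{m+1}\Big]\ \ge\ -Z_h .
\end{aligned}
$$
The difference quotients of $\varphi$ converge uniformly, and $u^h$ and $g^h$ converge boundedly in $L^1_{\rm loc}$. So for every triple in $\mathcal T$,
$$
\int_0^\infty\!\!\int_0^1\big(\eta(u)\varphi_t+q(u)\varphi_x\big)\,dx\,dt+\int_0^\infty\big(q(G(g))\,\varphi(t,0)-q(g)\,\varphi(t,1)\big)\,dt\ \ge\ 0. \tag{13}
$$
By density, (13) holds for every test triple. Taking $\varphi$ supported in $0<x<1$ gives all the entropy inequalities.

### Step 5. The boundary condition

Apply (13) to the components of $\pm(u,f(u))$. It becomes an equality, with $u$ and $f$ in place of $\eta(u)$ and $q$. Take $\varphi=\psi(t)x^p$, and then $\varphi=\psi(t)(1-x)^p$, where $0\le\psi\in C_c^1(0,\infty)$, and let the integer $p$ tend to infinity.

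The probability densities $px^{p-1}$ and $p(1-x)^{p-1}$ concentrate at $1$ and at $0$. The BV function $u(t)$ has one-sided limits at these points. Dominated convergence therefore gives
$$\int_0^\infty\psi(t)\big[f(u(t,1-))-f(g(t))\big]dt=0,\qquad\int_0^\infty\psi(t)\big[f(G(g(t)))-f(u(t,0+))\big]dt=0.$$
Since $\psi$ is arbitrary and $f$ is injective on $B$, for almost every $t$ we have $u(t,1-)=g(t)$ and $u(t,0+)=G(g(t))$. This is the boundary condition in (1), and Theorem 1 is proved. ∎
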